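\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\lien}{\mathfrak{n}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
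\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[A determinantal criterion for the shell]{A determinantal criterion for the zero fiber of the moment map to have rational singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53D20, 14B05; Secondary 14E18, 14M12, 20G25}
\keywords{moment map, rational singularities, jet scheme, determinantal ideal, equivariant compactification, representation growth}

\begin{abstract}
Let $G$ be a complex reductive group of dimension $d$, let $V$ be a $G$-module, and let $N_V\subset V\oplus V^*$ be the zero fiber of the moment map. We show that $N_V$ is a complete intersection with rational singularities if and only if a general element of $\lieg$ has rank greater than $d$ on $V$ and the ideal of $d\times d$ minors is klt on $\PP(\lieg)$. We give two criteria in terms of one-parameter subgroups, one sufficient and one necessary. The second shows that the normal complete intersection which Kraft and Procesi attach to the nilpotent $m\times m$ matrices does not have rational singularities when $m\geq 13$. For the adjoint module, the same method expresses the degree of representation growth of semisimple groups over sufficiently large $p$-adic fields in terms of determinantal ideals.
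\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a connected complex reductive group of dimension $d>0$, and let $V$ be a $G$-module of dimension $n$. The moment map $\mu\colon V\oplus V^*\to\lieg^*$ is given by $\mu(v,\xi)(Y)=\xi(Yv)$, and the \emph{shell} is the scheme $N_V=\mu^{-1}(0)$. We call $N_V$ a complete intersection if it has dimension $2n-d$. This forces $\lieg$ to act faithfully on $V$, which we assume throughout.

Herbig, Schwarz and Seaton \cite{HSS} ask when $N_V$ has rational singularities. They show that it does for most modules of a semisimple group. They also treat $V=p\,\lieg$, $p\geq2$, extending work of Aizenbud and Avni \cite{AA} and of Budur \cite{Budur}. Their necessary and sufficient condition involves all jet schemes of the shells of all symplectic slice representations. We give one that involves a single ideal.

Regard $Y\in\lieg$ as an $n\times n$ matrix of linear forms, and let $I_j\subset\C[\lieg]$ be the ideal of its $j\times j$ minors. Fix a Hermitian inner product on $V$. Our main result is the following (\S\ref{sec:minors} and \S\ref{sec:boundary}).

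\begin{mainthm}\label{thm:A}
The following are equivalent.
\begin{enumerate}
\item $N_V$ is a complete intersection with rational singularities.
\item Some $Y\in\lieg$ has rank greater than $d$ on $V$, and the pair $(\PP(\lieg),I_d)$ is klt.
\item The function $\det(1+Y^*Y)^{-1}$ is integrable on $\lieg$.
\item The function $|h(Y)|^2\det(1+Y^*Y)^{-1}$ is integrable on $\lieg$ for some nonzero $h\in\C[\lieg]$.
\end{enumerate}
\end{mainthm}

Thus the question concerns a projective space of dimension $d-1$, and only those points of it whose rank on $V$ is less than $d$. For $G=\SL_2$ this settles all modules at once (Example \ref{ex:SL2}).

Next we give a sufficient condition of Hilbert--Mumford type. Embed $\lieg$ in the Grassmannian $\Gr_n(V\oplus V)$ by sending $Y$ to its graph, and let $\partial\lieg$ be the complement of $\lieg$ in its closure. The group $\widehat G=(G\times\C^\times)\ltimes\lieg$ acts on $\lieg$ and on $V\oplus V$ by
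\[
(g,a,\delta)\cdot Y=a\Ad(g)Y+\delta,\qquad (g,a,\delta)\cdot(v,w)=(gv,\,agw+\delta gv),
\]
and the embedding is equivariant. For $\Gamma\in\partial\lieg$, let $\lien_\Gamma$ be the Lie algebra of its stabilizer in $\widehat G$.

Let $\lambda$ be a one-parameter subgroup of $\widehat G$, and let $U$ be a subspace of a $\widehat G$-module. We write $\wt_\lambda(U)$ for the sum of the weights of $\lambda$ on $\lim_{t\to0}\lambda(t)U$, and $\wt^+_\lambda(U)$ for the sum of the positive ones. We let $\widehat G$ act on $V$ through $G$.

\begin{mainthm}\label{thm:B}
Suppose that for every $\Gamma\in\partial\lieg$ there is a one-parameter subgroup $\lambda$ of $\widehat G$ such that
\[
\wt^+_\lambda(\lien_\Gamma)<\wt_\lambda(\Gamma)-\wt_\lambda(V).
\]
Then $N_V$ is a complete intersection with rational singularities.
\end{mainthm}

A special case is a criterion in terms of Borel-stable subspaces of $V$ (Corollary \ref{cor:Borel}). In the opposite direction we have the following. For a one-parameter subgroup $\nu$ of $G$, let $2\rho(\nu)$ be the sum of its positive weights on $\lieg$.

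\begin{mainthm}\label{thm:C}
Let $s\geq 1$ be an integer. Let $\nu$ be a one-parameter subgroup of $G$ whose weights on $V$ lie in $[-s,s]$ and whose weights on $\lieg$ lie in $(-2s,2s)$. If $N_V$ is a complete intersection with rational singularities, then
\[
2s\,(\dim V-\dim G)>2\rho(\nu).
\]
\end{mainthm}

This inequality fails for some familiar shells. Among them are the normal complete intersection used by Kraft and Procesi \cite{KP} for the nilpotent cone of $\mathfrak{gl}_m$, $m\geq13$, and the ADHM variety of rank $k$ and charge $m\geq 8k$; see \S\ref{sec:examples}.

For a profinite group $\Delta$, let $\alpha(\Delta)$ be the abscissa of convergence of $\sum_\pi(\dim\pi)^{-s}$, where $\pi$ runs over the continuous irreducible complex representations of $\Delta$. By \cite{AA} and \cite{HSS}, $\alpha(\Delta)<2$ for compact open subgroups of semisimple $p$-adic groups. That argument tests convergence only at even integers. Condition (2) of Theorem \ref{thm:A} has a version with a real parameter, and this locates the abscissa exactly. For $k=j+\theta$, where $j\geq0$ is an integer and $0\leq\theta<1$, let $I_k$ be the formal product $I_j^{1-\theta}I_{j+1}^{\theta}$.

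\begin{mainthm}\label{thm:D}
Let $\mathbf G$ be a semisimple group of dimension $d$ and absolute rank $\ell$ over a finite extension $F$ of $\Q_p$. Let $\lieg$ be the complex Lie algebra of the same type, take $V=\lieg$, and put
\[
k(\lieg)=\sup\{\,k\mid 0<k<d-\ell\text{ and }(\PP(\lieg),I_k^{\,d/k})\text{ is klt}\,\}.
\]
Then every compact open subgroup $\Delta$ of $\mathbf G(F)$ satisfies
\[
\alpha(\Delta)\leq \frac{2d}{k(\lieg)}-2.
\]
There is a finite extension $F_0$ of $F$ such that equality holds for the compact open subgroups of $\mathbf G(F')$, for every finite extension $F'$ of $F_0$.
\end{mainthm}

These results fall short of a purely numerical answer to the question of \cite{HSS}, since the hypothesis of Theorem \ref{thm:B} and the conclusion of Theorem \ref{thm:C} do not match. We have also not been able to evaluate $k(\mathfrak{sl}_m)$ for general $m$. The value we expect is recorded as Conjecture \ref{conj}.

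Several ingredients come from earlier work. The passage from jets of the shell to kernels of matrices over $\C[t]/(t^m)$ is a form of the duality used by Wyss \cite{Wyss} for quivers and by Rossmann \cite{Rossmann} for modules of matrices; see also Vernet \cite{Vernet}. Bath and Musta\c{t}\u{a} \cite{BM} use contact loci in a related way for determinantal hypersurfaces. We compute integrals on equivariant compactifications as in Chambert-Loir and Tschinkel \cite{CLT}. The link between representation zeta functions and integrals of minors is due to Jaikin-Zapirain \cite{Jaikin} and to Avni, Klopsch, Onn and Voll \cite{AKOV}. The family used for Theorem \ref{thm:C} is in the spirit of Larsen and Lubotzky's suggestion \cite[\S11]{LL} that representation growth is governed by balls in the building.

The paper is organized as follows. In \S\ref{sec:back} we collect facts about jets and arcs. In \S\ref{sec:minors} we prove the equivalence of (1) and (2) in Theorem \ref{thm:A}. In \S\ref{sec:boundary} we complete its proof and establish Theorem \ref{thm:B}. In \S\ref{sec:examples} we prove Theorem \ref{thm:C} and give examples, and in \S\ref{sec:growth} we prove Theorem \ref{thm:D}.

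\section{Background}\label{sec:back}

We write $\OO=\C[[t]]$, $\KK=\C((t))$ and $\OO_m=\OO/(t^m)$.

\subsection{The shell and its jets}

The module $V$ is \emph{$1$-modular} if, for each $a\geq1$, the set of vectors whose stabilizer has dimension $a$ has codimension greater than $a$. This holds if and only if $N_V$ is a reduced and irreducible complete intersection \cite[\S2.2]{HSS}. We use the following criterion.

\begin{theorem}[{Musta\c{t}\u{a} \cite[Theorem 0.1]{Mustata}}]\label{thm:Mustata}
A reduced and irreducible local complete intersection has rational singularities if and only if all of its jet schemes are irreducible.
\end{theorem}

\subsection{Cylinders}

Let $M$ be a smooth variety. A \emph{cylinder} is the set of arcs of $M$ lying over a constructible subset of some jet scheme, and its codimension is the codimension of that subset. For an irreducible cylinder $C$ and an ideal $I$, let $\ord_C I$ be the order of $I$ along a general arc of $C$. We extend $\ord_C$ linearly to formal products of ideals with nonnegative real exponents.

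\begin{theorem}[{Ein, Lazarsfeld and Musta\c{t}\u{a} \cite[\S2]{ELM}}]\label{thm:ELM}\leavevmode
\begin{enumerate}
\item Let $f\colon X\to M$ be a log resolution of a proper closed subscheme which is an isomorphism over its complement. Let $D_i$ be the components of the inverse image of the subscheme, and let $a_i$ be their log discrepancies over $M$. If there are arcs of $X$ having contact order $b_i$ with each $D_i$, then their images form a cylinder of codimension $\sum_i b_ia_i$.
\item Let $I$ be a formal product of nonzero ideals. The pair $(M,I)$ is klt if and only if $\codim C>\ord_C I$ for every irreducible cylinder $C$ of positive codimension.
\end{enumerate}
\end{theorem}

\section{The jet schemes of the shell and ideals of minors}\label{sec:minors}

Let $Y\in\lieg\otimes\OO_m$, and let $r(Y)$ be the dimension over $\C$ of its image in $V\otimes\OO_m$. If the elementary divisors of $Y$ are $t^{e_1},\dots,t^{e_n}$ with $e_1\leq\dots\leq e_n\leq m$, then $r(Y)=\sum_i(m-e_i)$. We call $Y$ \emph{primitive} if it is nonzero modulo $t$. In that case $r(Y)>0$, since $\lieg$ acts faithfully.

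\begin{definition}
A \emph{family of level $m$} is an irreducible locally closed subset $Z\subset\lieg\otimes\OO_m$ consisting of primitive elements with the same elementary divisors. We write $r(Z)$ for the value of $r$ on $Z$. For real $c>0$, condition $(*_c)$ is that $\dim Z<c\,r(Z)$ for all families $Z$ of all levels.
\end{definition}

Multiplication by $t^{-m}$ identifies $\lieg\otimes\OO_m$ with $t^{-m}\lieg(\OO)/\lieg(\OO)$. Under this identification $r(Y)$ becomes the length of $(YV(\OO)+V(\OO))/V(\OO)$, which does not depend on $m$. Every nonzero element is primitive at exactly one level. So $(*_c)$ implies the same inequality for every irreducible constructible set of nonzero elements on which $r$ is constant.

\begin{proposition}\label{prop:jets}
The shell $N_V$ is a complete intersection with rational singularities if and only if $(*_1)$ holds.
\end{proposition}

\begin{proof}
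Fix $m\geq1$ and let
\[
J_m=\{(Y,v)\in(\lieg\otimes\OO_m)\times(V\otimes\OO_m)\mid Y\neq0,\ Yv=0\}.
\]
The fiber of $J_m$ over $Y$ has dimension $mn-r(Y)$. Hence $(*_1)$ holds if and only if $\dim J_m<mn$ for all $m$.

Let $V_{m,a}$ be the set of $v\in V\otimes\OO_m$ whose annihilator in $\lieg\otimes\OO_m$ has dimension $a$. Projecting $J_m$ to its second factor, we see that $(*_1)$ is equivalent to
\begin{equation}\label{eq:modular}
\codim V_{m,a}>a\qquad\text{for all }m,\ a\geq1 .
\end{equation}
The $(m-1)$st jet scheme of $N_V$ consists of the pairs $(v,\xi)$ over $\OO_m$ such that $\xi$ annihilates the submodule $(\lieg\otimes\OO_m)v$. Over $V_{m,a}$ it is a vector bundle of rank $mn-md+a$. This piece therefore has dimension
\begin{equation}\label{eq:piece}
m(2n-d)+a-\codim V_{m,a}.
\end{equation}
Every component of the jet scheme has dimension at least $m(2n-d)$.

Suppose that \eqref{eq:modular} holds. The case $m=1$ says that $V$ is $1$-modular. For general $m$, \eqref{eq:piece} shows that the irreducible piece over $V_{m,0}$ is dense in the jet scheme. So Theorem \ref{thm:Mustata} applies.

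Conversely, let $N_V$ be a complete intersection with rational singularities. It is a normal cone, hence reduced and irreducible, so $V$ is $1$-modular. Then each $V_{m,0}$ is open and nonempty. By Theorem \ref{thm:Mustata} the piece over $V_{m,0}$ is dense, and \eqref{eq:piece} gives \eqref{eq:modular}.
\end{proof}

Condition $(*_c)$ involves minors of all sizes. We now choose the level to suit the arc, after which only minors of one size remain. Let $r_V$ be the maximal rank of an element of $\lieg$ on $V$.

\begin{proposition}\label{prop:minors}
Let $c>0$ and $k=d/c$. Then $(*_c)$ holds if and only if $k<r_V$ and $(\PP(\lieg),I_k^{\,c})$ is klt.
\end{proposition}

\begin{proof}
The general family of level $m$ has dimension $md$ and $r=mr_V$. So the inequality for this family says that $k<r_V$, and we assume this from now on. The ideals are homogeneous, so we may test the klt condition on $\lieg\smallsetminus\{0\}$.

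Write $k=j+\theta$ as above. An arc of $\lieg\smallsetminus\{0\}$ whose elementary divisors have exponents $e_1\leq e_2\leq\cdots$ meets $I_k$ to order
\[
E=e_1+\dots+e_j+\theta e_{j+1}.
\]
Its truncation $Y$ modulo $t^m$ satisfies
\begin{equation}\label{eq:Legendre}
r(Y)=\sum_i\max(m-e_i,0)\ \geq\ km-E,
\end{equation}
and equality holds when $m=e_{\lceil k\rceil}$.

Suppose that the pair is klt. Let $Z$ be a family of level $m$ and positive codimension, and let $C$ be the cylinder over $Z$. By Theorem \ref{thm:ELM}(2) and \eqref{eq:Legendre},
\[
md-\dim Z=\codim C>c\ord_CI_k\geq c\,(km-r(Z))=md-c\,r(Z).
\]
Thus $(*_c)$ holds.

Conversely, assume $(*_c)$. Let $C$ be an irreducible cylinder of arcs of $\lieg\smallsetminus\{0\}$ with $\ord_CI_k>0$, and let $e_i$ be the exponents of its general arc. Since $\lceil k\rceil\leq r_V$, the number $m=e_{\lceil k\rceil}$ is finite, and it is positive. The truncation of $C$ modulo $t^m$ contains a dense family $Z$, and $\dim Z\geq md-\codim C$. The equality case of \eqref{eq:Legendre} gives
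\[
md-\codim C\leq\dim Z<c\,r(Z)=md-c\ord_CI_k .
\]
By Theorem \ref{thm:ELM}(2) the pair is klt.
\end{proof}

Taking $c=1$ in Propositions \ref{prop:jets} and \ref{prop:minors}, we obtain the equivalence of (1) and (2) in Theorem \ref{thm:A}.

\begin{corollary}\label{cor:rank}
Suppose that $r_V>d$ and that every nonzero element of $\lieg$ has rank at least $d$ on $V$. Then $N_V$ is a complete intersection with rational singularities.
\end{corollary}

\begin{example}\label{ex:SL2}
Let $G=\SL_2$ and $V=R_{j_1}\oplus\dots\oplus R_{j_q}$, where $R_j$ is the module of binary forms of degree $j$. A nonzero nilpotent element has rank $\sum j_i$. A nonzero semisimple element has even rank, at least $\sum j_i$. So Corollary \ref{cor:rank} applies when $\sum j_i\geq3$.

Up to trivial summands, the remaining modules are $R_1$, $R_2$ and $2R_1$. For the first two, $r_V=2$. For the third, $I_3$ defines the nilpotent conic in $\PP^2$, and the pair is not klt. Thus $N_V$ is a complete intersection with rational singularities if and only if $\sum j_i\geq3$. This includes the modules $3R_1$, $R_1+R_2$ and $2R_2$, which are treated separately in \cite[\S6]{HSS}.
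\end{example}

\section{The boundary of $\lieg$ in the Grassmannian}\label{sec:boundary}

By equivariant resolution of singularities, there is a smooth projective $\widehat G$-variety $X$ containing $\lieg$ as an open orbit, with the following properties. The complement $D=\sum_iD_i$ of $\lieg$ is a simple normal crossing divisor, and the embeddings of $\lieg$ extend to equivariant morphisms
\[
f\colon X\to\PP(\lieg\oplus\C),\qquad \pi\colon X\to\Gr_n(V\oplus V).
\]
Each $D_i$ is $\widehat G$-stable. Since $\lieg$ is closed in the open cell of graphs, $\pi(D)=\partial\lieg$.

Let $L$ be the pullback of the Pl\"ucker line bundle. Let $\sigma$ be the section of $L$ given by the determinant of the projection to the first copy of $V$, and let $dY$ be a translation invariant volume form on $\lieg$. Define integers $z_i$ and $o_i>0$ by
\[
\operatorname{div}(dY)=-\sum_i(z_i+1)D_i,\qquad \operatorname{div}(\sigma)=\sum_io_iD_i ,
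\]
and put $c(V)=\max_i z_i/o_i$. The Pl\"ucker coordinates divided by $\sigma$ are, up to sign, the minors of $Y$ of all sizes, including the empty minor $1$.

\subsection{Families and boundary divisors}

\begin{lemma}\label{lem:c}
Condition $(*_c)$ holds if and only if $c>c(V)$.
\end{lemma}

\begin{proof}
Let $m_i>0$ be the multiplicity of $D_i$ in the pullback of the hyperplane at infinity. The form $dY$ has a pole of order $d+1$ along this hyperplane. Hence the log discrepancy of $D_i$ over $\PP(\lieg\oplus\C)$ is $a_i=(d+1)m_i-z_i$.

Each $Y\in\lieg(\KK)$ defines an arc of $X$. For $b=(b_i)\neq0$, let $S_b$ be the set of $Y$ whose arc has contact order $b_i$ with each $D_i$, and suppose that $S_b\neq\emptyset$. The elements of $S_b$ have a pole of order $m=\sum b_im_i$. Also $r(Y)=\sum b_io_i$ on $S_b$, because $r(Y)$ is the largest order of a pole of a minor of $Y$. Translations preserve each $D_i$, so $S_b+\lieg(\OO)=S_b$. Let $Z_b$ be the image of $t^mS_b$ in $\lieg\otimes\OO_m$.

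The arcs of $\PP(\lieg\oplus\C)$ with contact order $m$ at infinity form a cylinder of codimension $m$. They are uniquely of the form $[A:t^m]$ with $A\in\lieg(\OO)$ primitive. Consider a chart where the first coordinate $A_1$ is a unit. There, giving $A$ modulo $t^m$ is the same as giving the $A_j/A_1$ modulo $t^m$ and $t^m/A_1$ modulo $t^{2m}$. By Theorem \ref{thm:ELM}(1), $Z_b$ is therefore constructible and
\[
m+(md-\dim Z_b)=\sum_ib_ia_i=(d+1)m-\sum_ib_iz_i .
\]
So $\dim Z_b=\sum b_iz_i$.

Every family is covered by finitely many $Z_b$, and hence $\dim Z\leq c(V)\,r(Z)$. If $D_i$ attains the maximum defining $c(V)$, take $b$ to be the corresponding unit vector. Then $Z_b$ contains a family for which equality holds.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:A}]
By Proposition \ref{prop:jets} and Lemma \ref{lem:c}, (1) holds if and only if $z_i<o_i$ for all $i$. Now $\det(1+Y^*Y)$ is the sum of the squared absolute values of all minors of $Y$. Let $x_i$ be local equations of the $D_i$. Up to a factor bounded above and below, the measure in (3) is locally
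\[
\prod_i|x_i|^{2(o_i-z_i-1)}
\]
times a smooth volume form on $X$. So (1) and (3) are equivalent.

Clearly (3) implies (4). For the converse, it suffices to show that a nonzero polynomial $h$ does not vanish along any $D_i$, since we can then test integrability near a general point of $D_i$. The polynomials vanishing along $D_i$ form a translation invariant vector space. This space is stable under differentiation and does not contain $1$, so it is zero.
\end{proof}

\subsection{A weight inequality}

Theorem \ref{thm:B} rests on the following.

\begin{proposition}\label{prop:weight}
There is a $\Gamma\in\partial\lieg$ such that, for every one-parameter subgroup $\lambda$ of $\widehat G$,
\[
\wt_\lambda^+(\lien_\Gamma)\ \geq\ c(V)\,\bigl(\wt_\lambda(\Gamma)-\wt_\lambda(V)\bigr).
\]
\end{proposition}

\begin{proof}
Put $c=c(V)$, and let $E$ be a component of $D$ attaining the maximum. Let $D_E$ be the divisor cut out on $E$ by the other components. Choose $l\geq1$ with $lc$ an integer. Then $(dY)^{\otimes l}\otimes\sigma^{lc}$ is a regular section of $\omega_X(D)^{\otimes l}\otimes L^{lc}$. Its restriction to $E$ is a section $\Omega$ of $\omega_E(D_E)^{\otimes l}\otimes L^{lc}$ which has no zeros outside of $D_E$.

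We first choose a point of $E$. Each $\lambda$ decomposes $E$ into finitely many smooth Bia{\l}ynicki-Birula cells \cite{BB}, according to the component of the fixed locus containing $\lim_{t\to0}\lambda(t)e$. There are countably many conjugacy classes of one-parameter subgroups. Apply generic smoothness to the action maps $\widehat G\times S\to E$, for one $\lambda$ in each class and each of its cells $S$. We obtain a point $e\in E\smallsetminus D_E$ such that, for every $\lambda$, the cell $S$ containing $e$ satisfies
\begin{equation}\label{eq:span}
T_eE=\widehat\lieg\cdot e+T_eS .
\end{equation}
Set $\Gamma=\pi(e)$.

Now fix $\lambda$, and let $a$ be its weight on the factor $\C^\times$ of $\widehat G$. The sum of the weights of $\lambda$ on $\widehat\lieg$ is $ad$. Let $\widehat\lieg_e$ be the stabilizer of $e$. Choose weight vectors $u_1,\dots,u_q$, of weights $w_1,\dots,w_q$, which form a basis of a complement to $\lim_{t\to0}\lambda(t)\widehat\lieg_e$. Their span is $\lambda$-stable, so it is also a complement to $\widehat\lieg_e$. We have
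\[
\sum_jw_j=ad-\wt_\lambda(\widehat\lieg_e).
\]
By \eqref{eq:span} we can complete $u_1e,\dots,u_qe$ to a basis of $T_eE$ with vectors $y_1,y_2,\dots$ in $T_eS$. Let $\gamma$ be a Pl\"ucker vector of $\Gamma$, regarded as an element of the fiber of $L^{-1}$ at $e$. Transport the basis and $\gamma$ by $\lambda(t)$, evaluate $\Omega$ on the result, and call this number $\phi(t)$. The semi-invariance of $dY$ and $\sigma$ gives
\begin{equation}\label{eq:exact}
\phi(t)=t^{\,l(ad+c\wt_\lambda(V))}\phi(1),\qquad\phi(1)\neq0 .
\end{equation}

We estimate $\phi(t)$ as $t\to0$, using a Hermitian metric on the logarithmic tangent bundle $T_E(-\log D_E)$. Each $u_j$ defines a global section of this bundle, so the transport of $u_je$ has norm $O(|t|^{w_j})$. The transport of $\gamma$ has norm $O(|t|^{\wt_\lambda(\Gamma)})$.

The transports of the $y_j$ are bounded. To see this, choose local analytic coordinates at $\lim_{t\to 0}\lambda(t)e$ in which $\lambda$ is diagonal and the branches of $D_E$ are coordinate hyperplanes. The cell $S$ is defined by the vanishing of the coordinates of negative weight. So $dx(\lambda(t)_*y_j)$ is bounded for every coordinate $x$. If $x$ defines a branch of $D_E$, then $(dx/x)(\lambda(t)_*y_j)$ is constant.

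Since $\Omega$ is regular on the compact variety $E$, comparison with \eqref{eq:exact} yields
\[
ad+c\wt_\lambda(V)\ \geq\ \sum_jw_j+c\wt_\lambda(\Gamma).
\]
That is, $\wt_\lambda(\widehat\lieg_e)\geq c\,(\wt_\lambda(\Gamma)-\wt_\lambda(V))$. Finally $\widehat\lieg_e\subset\lien_\Gamma$, and the inclusion persists in the limit. Hence $\wt_\lambda(\widehat\lieg_e)\leq\wt^+_\lambda(\lien_\Gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply the hypothesis to the point $\Gamma$ of Proposition \ref{prop:weight}. Since $\wt^+_\lambda(\lien_\Gamma)\geq0$, we get $c(V)<1$. Now use Lemma \ref{lem:c} and Proposition \ref{prop:jets}.
\end{proof}

Let $B$ be a Borel subgroup of $G$. The next proof uses Borel's fixed point theorem in the manner of \cite{DKK} and \cite[\S3.2]{HSS}.

\begin{corollary}\label{cor:Borel}
Consider triples $(U,W,A)$, where $U$ and $W$ are $B$-stable subspaces of $V$ with $\dim U+\dim W=n$, and $A$ spans a $B$-stable line in $\lieg$ with $AU=0$ and $AV\subset W$. Suppose that every such triple satisfies
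\[
\dim\{\delta\in\lieg\mid\delta U\subset W\}<\dim W .
\]
Then $N_V$ is a complete intersection with rational singularities.
\end{corollary}

\begin{proof}
Drop the requirement of $B$-stability. For each value of $\dim W$, the triples $(U,W,\C A)$ violating the inequality form a projective $G$-variety with no $B$-fixed point. So there are none.

Let $\Gamma\in\partial\lieg$. Let $U$ be its projection to the first copy of $V$ and $W$ its intersection with the second. Then $\Gamma$ is the limit of the graphs of $t^{-m}A(t)$ for some $m\geq1$ and some primitive $A(t)\in\lieg(\OO)$. It follows that $A(0)U=0$ and $A(0)V\subset W$. Let $\lambda$ be the factor $\C^\times$ of $\widehat G$. Then $\wt_\lambda(\Gamma)=\dim W$ and $\wt_\lambda(V)=0$. Also $\wt^+_\lambda(\lien_\Gamma)$ is the dimension of the space of translations fixing $\Gamma$, which is $\{\delta\mid\delta U\subset W\}$. So Theorem \ref{thm:B} applies.
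\end{proof}

\section{Shells without rational singularities}\label{sec:examples}

By Proposition \ref{prop:jets} and Lemma \ref{lem:c}, Theorem \ref{thm:C} is a consequence of the following.

\begin{proposition}\label{prop:lower}
Let $s$ and $\nu$ be as in Theorem \ref{thm:C}. Then
\[
c(V)\ \geq\ \frac{2sd+2\rho(\nu)}{2sn}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the $G(\OO)$-orbit of $\nu(t)$ in the affine Grassmannian $G(\KK)/G(\OO)$. It is an irreducible variety of dimension $2\rho(\nu)$. For $x=gG(\OO)\in\mathcal S$, put $\lieg_x=\Ad(g)\lieg(\OO)$ and $V_x=gV(\OO)$. The bounds on the weights give
\[
t^sV_x\subset V(\OO)\subset t^{-s}V_x,\qquad \lieg(\OO)\subset t^{1-2s}\lieg_x .
\]

Let $\widetilde Z$ be the set of pairs $(x,Y)$ with $x\in\mathcal S$ and $Y\in t^{-2s}\lieg_x/\lieg(\OO)$ such that the class of $t^{2s}Y$ in $\lieg_x/t\lieg_x$ is nonzero and regular semisimple. This class is well defined by the last inclusion. The weights of $\nu$ on $\lieg$ sum to zero, so $\widetilde Z$ is open in a vector bundle of rank $2sd$ over $\mathcal S$.

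The map $(x,Y)\mapsto Y$ has finite fibers. Indeed, lift $Y$ to $\lieg(\KK)$. The fiber lies in the intersection of $\mathcal S$ with the affine Springer fiber of $t^{2s}Y$. This element is conjugate to an element of $\lieg(\OO)$ with regular semisimple reduction, so its affine Springer fiber is discrete \cite{KL}. Hence the image of $\widetilde Z$ has dimension $2sd+2\rho(\nu)$.

Finally, $Y$ maps $t^sV_x$ into $t^{-s}V_x$. Therefore
\[
r(Y)\ \leq\ \dim V(\OO)/t^sV_x+\dim t^{-s}V_x/V(\OO)=2sn ,
\]
and the result follows from Lemma \ref{lem:c}.
\end{proof}

\begin{example}\label{ex:KP}
Let
\[
G=\prod_{i=1}^{m-1}\GL_i,\qquad V=\bigoplus_{i=1}^{m-1}\Hom(\C^i,\C^{i+1}).
\]
Kraft and Procesi \cite{KP} show that $N_V$ is a normal complete intersection whose quotient by $G$ is the cone of nilpotent $m\times m$ matrices. Here $\dim V-\dim G=m(m-1)/2$.

Let $\nu$ act on $\C^i$, $i<m$, with $\lfloor i/2\rfloor$ weights equal to $1$ and the others equal to $0$, and take $s=1$. By Theorem \ref{thm:C}, rational singularities would imply that
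\[
m(m-1)>\sum_{i=1}^{m-1}\lfloor i^2/4\rfloor .
\]
For $m=13$ the two sides are $156$ and $161$, and the right side grows faster from then on. So $N_V$ does not have rational singularities for $m\geq13$, although its quotient does.
\end{example}

\begin{example}
Let $G=\GL_m$ and $V=\mathfrak{gl}_m\oplus k\,\C^m$, $k\geq 1$. Then $N_V$ is the ADHM variety defined by $[X,Y]+IJ=0$, which is a complete intersection \cite{CB}. With $\nu$ as in Example \ref{ex:KP}, the inequality of Theorem \ref{thm:C} reads $2mk>\lfloor m^2/4\rfloor$. So $N_V$ does not have rational singularities when $m\geq8k$.
\end{example}

\section{Applications to representation growth}\label{sec:growth}

\begin{proof}[Proof of Theorem \ref{thm:D}]
For $V=\lieg$ we have $r_V=d-\ell$. Proposition \ref{prop:minors} and Lemma \ref{lem:c} then give $k(\lieg)=d/c(\lieg)$. So we have to compare $\alpha(\Delta)$ with $2c(\lieg)-2$.

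The abscissa does not change on passing to an open subgroup \cite[Corollary 4.5]{LL}. We may therefore assume that $\Delta=\exp\Lambda$, where $\Lambda$ is a Lie lattice in $\lieg_F=\operatorname{Lie}\mathbf G(F)$ to which the orbit method applies \cite[\S\S2--3]{AKOV}. The irreducible representations of $\Delta$ then correspond to the coadjoint orbits in the Pontryagin dual of $\Lambda$. The orbit of a character $\omega$ has $[\Lambda:\operatorname{Rad}\omega]$ elements, where $\operatorname{Rad}\omega$ is the radical of $\omega([\,\cdot\,,\cdot\,])$. The dimension of the corresponding representation is the square root of this number. Thus
\[
\sum_\pi(\dim\pi)^{-s}=\sum_\omega[\Lambda:\operatorname{Rad}\omega]^{-(s+2)/2}.
\]

Using the Killing form, identify the dual of $\Lambda$ with the quotient of $\lieg_F$ by a lattice. Let $H(Y)$ be the largest absolute value of a minor of $\operatorname{ad}Y$, the empty minor included. If $\omega$ corresponds to $Y$, then the ratio of $[\Lambda:\operatorname{Rad}\omega]$ to $H(Y)$ is bounded above and below. Hence the series converges at a real $s$ if and only if
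\begin{equation}\label{eq:padic}
\int_{\lieg_F}H(Y)^{-c}\,|dY|<\infty,\qquad c=(s+2)/2 .
\end{equation}

Construct the compactification $X$ of \S\ref{sec:boundary} over $F$. Near a point of the compact space $X(F)$, the measure in \eqref{eq:padic} is comparable to $\prod_i|x_i|^{c\,o_i-z_i-1}$ times Haar measure in local coordinates. So the integral converges when $c>c(\lieg)$, which gives the inequality.

Now let $F_0$ be a finite extension of $F$ over which a boundary component with $z_i/o_i=c(\lieg)$ has a rational point lying on no other component. Over any finite extension of $F_0$, the integral diverges near this point when $c\leq c(\lieg)$. This gives the equality.
\end{proof}

For $G=\operatorname{PGL}_m$ and $V=\lieg$, Proposition \ref{prop:lower} applies with $s=1$ and $\nu$ as in Example \ref{ex:KP}. Together with the general family of level one, it shows that
\[
2c(\mathfrak{sl}_m)-2\ \geq\ \max\Bigl\{\frac2m,\ \frac{\lfloor m^2/4\rfloor}{m^2-1}\Bigr\}.
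\]

\begin{conjecture}\label{conj}
Equality holds for all $m\geq2$.
\end{conjecture}

We have not proved this. By Proposition \ref{prop:weight}, it would be enough to find a suitable one-parameter subgroup for each $\Gamma\in\partial\mathfrak{sl}_m$.

\end{document}
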